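\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4-2}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Optimal Time--Energy Uncertainty for the Operational Time of Arrival}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The arrival time and the energy of a free particle, both inferred from a joint measurement of position and momentum, are shown to obey $\Delta T^2>\hbar^2/\Delta E^2+5\hbar^2/(16\bar E^2)$, where $\bar E$ is the mean measured energy. The relation is derived without approximation for all states of the particle and of the measuring device. Both constants are optimal, and non-Gaussian states that approach the bound are constructed. The result is extended to regularized measurements and to three dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A single observation of a classical free particle tells us both when it will reach a detector and how much energy it will bring there. If the particle has mass $m$ and momentum $p$, and the detector is a distance $q$ ahead of it, these quantities are
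\begin{equation}
\label{classical}
\theta=\frac{mq}{p}\,,\qquad E=\frac{p^2}{2m}\,.
\end{equation}
In quantum mechanics $q$ and $p$ can still be recorded together, at the price of added noise, and each record can be converted into a time and an energy by Eq.~(\ref{classical}). The question is how small the standard deviations $\Delta T$ of $\theta$ and $\Delta E$ of $E$ can then be. The position--momentum uncertainty relation does not answer it, because the transformation (\ref{classical}) is nonlinear, two-to-one, and singular at $p=0$.

Since Pauli \cite{pauli} it has been known that a Hamiltonian bounded from below has no self-adjoint conjugate time. The operator of Aharonov and Bohm \cite{ab} and the distribution of Kijowski \cite{kijowski} led to a description of arrival times by positive operator valued measures (POVMs). The uncertainty relations obtained in this way fall into three groups.

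The first group concerns ideal observables that are covariant under time translations. They satisfy $\Delta T\Delta H\geq\hbar/2$, where $\Delta H$ is the energy spread of the state \cite{kijowski,holevo,werner86}. Clock models suggested a further limitation set by the energy itself \cite{aopru}. Brunetti and Fredenhagen \cite{bf} proved such a limitation for covariant observables in the form $\Delta T\av{H}\geq1.376\,\hbar$. Anastopoulos and Savvidou \cite{as} found, for a class of detectors and for states of positive momentum, a relation with the nonrelativistic limit
\begin{equation}
\label{asbound}
\Delta T^2\geq\frac{\hbar^2}{4\Delta H^2}+\frac{\hbar^2}{16}\av{H^{-2}}\,.
\end{equation}

In the second group the detector is an absorbing term in the Hamiltonian. Kiukas, Ruschhaupt, Schmidt and Werner \cite{krsw} showed that, for states initially outside the detector, the bound $\hbar/2$ is then multiplied by the square root of the absorption probability. In both of these groups the two spreads refer to separate experiments.

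In the third group time and energy are recorded in the same run. Kocha\'nski and W\'odkiewicz \cite{kw} applied Eq.~(\ref{classical}) to the outcomes of an Arthurs--Kelly measurement \cite{ak}. For a Gaussian packet of width $\delta$ and a Gaussian measuring device, or \emph{filter}, of width $\sigma$, their result in terms of standard deviations is
\begin{equation}
\label{kwbound}
\Delta T\,\Delta E\geq\hbar\,\frac{\delta^2+\sigma^2}{2\delta\sigma}\geq\hbar\,.
\end{equation}
It was obtained to leading order in the inverse mean momentum, after removing the outcomes near $p=0$. Baute, Egusquiza, Muga and Sala Mayato \cite{baute} observed that this time observable is not covariant, so the theorems of the first group do not apply to it. They also constructed a different, covariant model. Joint measurements of the arrival time and frequency of light pulses have recently been performed close to their quantum limit \cite{folge}, but the singular transformation (\ref{classical}) does not occur there.

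Two general results bear on Eq.~(\ref{kwbound}). Arthurs and Goodman \cite{ag} bound the product of jointly measured spreads by the mean commutator of the first-moment operators. Here that commutator is a singular operator that depends on the filter \cite{kw}. Lieb \cite{lieb} proved that the entropy of the measured phase space distribution is at least $\ln(2\pi e\hbar)$. The map (\ref{classical}) preserves area, so this gives $\Delta T\Delta E\geq\hbar$ if the sign of $p$ is fixed. When both signs occur, the same argument gives only $\hbar/2$. Neither result tells us how the best bound depends on the mean measured energy $\bar E$.

The purpose of this paper is to prove that, for all states of the particle and of the filter,
\begin{equation}
\label{main}
\Delta T^2>\frac{\hbar^2}{\Delta E^2}+\frac{5}{16}\,\frac{\hbar^2}{\bar E^2}\,.
\end{equation}
No assumption is made about the shape of the packets, their speed or their direction of motion. The coefficient of the first term cannot be increased and, with that term fixed, neither can the coefficient $5/16$. The first coefficient is four times that in Eq.~(\ref{asbound}), which is the familiar price of a joint measurement. The second turns out to be five times its counterpart.

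The paper is arranged as follows. In Section II we write the operational moments in the momentum representation. In Section III we show that a finite $\Delta T$ forces the state to split into components with a definite direction of motion. The relation (\ref{main}) is derived in Section IV, and its optimality is established in Section V. Section VI treats the regularized measurement, a bound by the mean energy alone, and other dimensions and dispersion laws. Section VII summarizes the results.

From now on $\hbar=m=1$, and the motion is one dimensional unless stated otherwise.

\section{Operational Phase Space Measurement}

\subsection{Propensity}

Let $\psi$ and ${\cal F}$ be arbitrary normalized wave functions of the particle and the filter at the moment of measurement. The probability density of the outcomes, called the propensity \cite{w84,kw}, is
\begin{equation}
\label{prop}
\Pr(q,p)=\frac{1}{2\pi}\left|\int dx\,e^{-ipx}\psi(x){\cal F}^*(q+x)\right|^2 .
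\end{equation}
We denote by $f(k)$ and $g(l)$ the normalized Fourier transforms of $\psi$ and ${\cal F}^*$, and we put
\begin{equation}
\Psi(k,l)=f(k)g(l)\,,\qquad \Psi_p(l)=f(p-l)g(l)\,.
\end{equation}
By the Schwarz inequality $\Psi_p$ is integrable for every $p$, and
\begin{equation}
\label{propmom}
\Pr(q,p)=\frac{1}{2\pi}\left|\int dl\,e^{iql}\,\Psi_p(l)\right|^2 .
\end{equation}
The measured momentum is therefore distributed as the sum $p=k+l$ of two \emph{independent} variables with densities $|f|^2$ and $|g|^2$. Brackets will denote averages with $\Pr(q,p)$ or, for functions of $k$ and $l$, with $|\Psi|^2$.

\subsection{Moments of time and energy}

The moments of $\theta=q/p$ and $E=p^2/2$ are the expectation values of the operational operators $\hat T^{(n)}$ and $\hat E^{(n)}$ of Ref.~\cite{kw}. Plancherel's theorem applied to Eq.~(\ref{propmom}) gives
\begin{equation}
\label{N}
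N(p)\equiv\int dq\,q^2\Pr(q,p)=\int dl\,|\Psi_p'(l)|^2 .
\end{equation}
This is finite exactly when the distributional derivative $\Psi_p'$ is square integrable. In the same way, if $\av{\theta^2}<\infty$, then for every real $\tau$
\begin{equation}
\label{T}
\av{(\theta-\tau)^2}=\|(\hat T-\tau)\Psi\|^2,\qquad
\hat T=-\frac{2i}{p}\,\partial\,,\qquad
\partial\equiv\frac12\left(\frac{\partial}{\partial k}-\frac{\partial}{\partial l}\right).
\end{equation}
The derivative $\partial$ acts along the lines of constant $p$. The minimum of (\ref{T}) over $\tau$ is $\Delta T^2$.

\subsection{Mixed states}

Mixed states of the particle or the filter, and classical correlations between them, produce mixtures of propensities (\ref{prop}). This covers every POVM that is covariant under phase space translations, since each of them corresponds to a possibly mixed filter \cite{holevo,werner84}.

For a mixture with weights $w_j$ we have
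\begin{equation}
\label{mix}
\Delta T^2\geq\sum_jw_j\Delta T_j^2\,,\qquad
\Delta E^2\geq\sum_jw_j\Delta E_j^2\,,\qquad
\bar E=\sum_jw_j\bar E_j\,,
\end{equation}
where the sums may be integrals. The right-hand side of Eq.~(\ref{main}) is a convex function of the pair $(\Delta E^2,\bar E)$ and decreases with $\Delta E^2$. By Jensen's inequality, whenever the relations (\ref{mix}) hold, Eq.~(\ref{main}) passes from the components to the whole. It is thus enough to consider pure states.

\section{Time Observable with a Finite Spread}

\subsection{Zero momentum}

There is nothing to prove when $\Delta T$ is infinite, so we assume
\begin{equation}
\label{finite}
\av{\theta^2}=\int dp\,\frac{N(p)}{p^2}<\infty\,.
\end{equation}
This has two consequences for the wave functions.

First, $N$ is locally integrable, so the distribution $f(k)g'(l)-f'(k)g(l)$ is locally square integrable in the plane. Integrate it over $l$ against a smooth compactly supported $\chi(l)$ with $\int g\chi=1$. The result, $-f(k)\int g\chi'-f'(k)$, is locally square integrable, and hence so is $f'$. The same holds for $g'$. In particular we may take $f$ and $g$ to be continuous.

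Second, $p^{-2}$ is not integrable at the origin, so Eq.~(\ref{finite}) provides a sequence $p_n\to0$ with $N(p_n)\to0$. For any $l$ and $l'$,
\begin{equation}
|\Psi_{p_n}(l)-\Psi_{p_n}(l')|^2\leq|l-l'|\,N(p_n)\longrightarrow0\,.
\end{equation}
By continuity $\Psi_0$ is a constant function. It is also integrable, so it vanishes:
\begin{equation}
\label{node}
f(-l)\,g(l)=0\qquad\text{for all }l\,.
\end{equation}

For a Gaussian filter $g$ has no zeros, and Eq.~(\ref{node}) shows that $\Delta T=\infty$ for \emph{every} state of the particle. The regularization used in Ref.~\cite{kw} is therefore unavoidable for such a filter. We return to it in Section VI\,A.

\subsection{Direction of motion}

Let $I_i$ and $J_j$ be the maximal open intervals on which $f$ and $g$, respectively, do not vanish. By Eq.~(\ref{node}) the rectangle $I_i\times J_j$ does not meet the line $k+l=0$. Since the rectangle is connected, $p$ has a single sign on it.

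Let $f_i$ equal $f$ on $I_i$ and zero elsewhere, and define $g_j$ likewise. Because $f$ vanishes at the finite endpoints of $I_i$, the derivative of $f_i$ equals $f'$ on $I_i$ and zero elsewhere, with no delta function terms. Also $f'=0$ almost everywhere on the set where $f=0$. The same is true for $g$, and therefore
\begin{equation}
\|(\hat T-\tau)\Psi\|^2=\sum_{i,j}\|(\hat T-\tau)f_ig_j\|^2,\qquad
|\Psi|^2=\sum_{i,j}|f_ig_j|^2 .
\end{equation}
It follows that the relations (\ref{mix}) hold with the normalized products $f_ig_j$ as components and $\|f_ig_j\|^2$ as weights. Interference between these components affects the propensity, but not the moments that enter Eq.~(\ref{main}).

The reflection $(k,l)\to(-k,-l)$ reverses both $q$ and $p$ and leaves $\theta$ and $E$ unchanged. We may therefore restrict attention to product states with $p>0$ wherever $\Psi\neq0$. We call such states \emph{unidirectional}. For them $k$ and $l$ are both bounded from below, so the part of the support of $\Psi$ with $p\leq R$ is bounded for every $R$.

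\section{Operational Time--Energy Uncertainty}

\subsection{A family of lower bounds}

Let $\Psi$ be unidirectional, with finite $\Delta T$ and $\Delta E$. (If $\Delta E=\infty$, Eq.~(\ref{main}) follows from Section VI\,B.) We use Robertson's argument \cite{robertson} for $\hat T$ and an auxiliary function of the two momenta. From Eq.~(\ref{T}),
\begin{equation}
\label{im}
p\,{\rm Im}\,[\Psi^*(\hat T-\tau)\Psi]=-\partial|\Psi|^2 .
\end{equation}
Let $h(k,l)$ be real and smooth for $p>0$, with $\partial h\geq0$ and $\av{p^2h^2}<\infty$. We multiply Eq.~(\ref{im}) by $h$ and integrate by parts along each line of constant $p$. There are no boundary terms, because $\Psi_p$ has bounded support. Integration over $p$ and the Schwarz inequality, with $\tau=\av{\theta}$, give
\begin{equation}
\label{rob}
\Delta T\,\av{p^2h^2}^{1/2}\geq\av{\partial h}\,.
\end{equation}

The task is to choose $h$ so that $\av{p^2h^2}$ can be compared with $\Delta E^2$. A dilation $p\to\lambda p$, $q\to q/\lambda$ multiplies both sides of Eq.~(\ref{main}) by $\lambda^{-4}$, so we may set $\av{p}=1$. We introduce
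\begin{equation}
\xi=k-\av{k}\,,\quad\eta=l-\av{l}\,,\quad z=\xi+\eta=p-1\,,\quad d=\xi-\eta\,,
\end{equation}
for which $\partial z=0$ and $\partial d=1$. All fourth moments are finite, since $\av{p^4}<\infty$ and $k,l$ are bounded from below. The variables $\xi$ and $\eta$ are independent and have zero mean, which gives
\begin{equation}
\av{d^2}=\av{z^2}\,,\qquad\av{zd^2}=\av{z^3}\,,\qquad\av{d^4}=\av{z^4}\,.
\end{equation}
These identities tie the unobserved difference of the momenta to their observed sum. They allow us to define three numbers $v>0$, $\rho>0$ and $K\geq1$ by
\begin{equation}
\label{vrk}
\av{z^2}=\av{d^2}=v\,,\qquad
\av{pz^2}=\av{pd^2}=v\rho\,,\qquad
\av{z^4}=\av{d^4}=Kv^2 .
\end{equation}
Since $E=\frac12+z+\frac12z^2$ and $v\rho=v+\av{z^3}$,
\begin{equation}
\label{energy}
\bar E=\frac{1+v}{2}\,,\qquad\Delta E^2=v\rho+\frac{(K-1)v^2}{4}\,.
\end{equation}
The relation to be proved becomes
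\begin{equation}
\label{goal}
\Delta T^2-\frac{1}{\Delta E^2}>\frac{5}{4(1+v)^2}\,.
\end{equation}

We need one estimate of inverse moments. For $s\geq0$,
\begin{equation}
\frac{1}{p+s}=\frac{1}{1+s}-\frac{z}{(1+s)^2}+\frac{z^2}{(1+s)^2(p+s)}\,.
\end{equation}
With respect to the probability weight $z^2|\Psi|^2/v$ the mean of $p$ is $\rho$. Jensen's inequality applied to the last term thus yields
\begin{equation}
\label{inverse}
\left\langle\frac{1}{p+s}\right\rangle\geq\frac{1}{1+s}+\frac{v}{(1+s)^2(\rho+s)}\,.
\end{equation}
The choice of $h$ now depends on the sign of $\av{z^3}=v(\rho-1)$.

\subsection{Nonnegative skewness}

For $\rho\geq1$ we take $h=d/p$. Equation (\ref{rob}) and Eq.~(\ref{inverse}) at $s=0$ give
\begin{equation}
v\,\Delta T^2\geq\av{1/p}^2\geq1+2v/\rho\,.
\end{equation}
By Eq.~(\ref{energy}) we have $\Delta E^2\geq v\rho$, and so
\begin{equation}
v\left(\Delta T^2-\frac{1}{\Delta E^2}\right)\geq\left(1-\frac1\rho\right)+\frac{2v}{\rho}\geq\min(1,2v)>\frac{5v}{4(1+v)^2}\,.
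\end{equation}
The last step uses $v/(1+v)^2\leq\min(\frac14,v)$. This proves Eq.~(\ref{goal}) in the present case.

\subsection{Negative skewness}

Let $\rho<1$. The Schwarz inequality gives $v^2=\av{pz}^2\leq\av{p}\av{pz^2}=v\rho$, so that $v<1$. We integrate Eq.~(\ref{inverse}) with the weight $ds/(\pi\sqrt s)$, using
\begin{equation}
\frac1\pi\int_0^\infty\frac{ds}{\sqrt s\,(p+s)}=\frac{1}{\sqrt p}\,,\qquad
\frac1\pi\int_0^\infty\frac{ds}{\sqrt s\,(1+s)^3}=\frac38\,,
\end{equation}
and obtain
\begin{equation}
\label{a}
\av{p^{-1/2}}\geq a\equiv1+\frac{3v}{8}\,.
\end{equation}

We now take
\begin{equation}
\label{h}
h=\frac{d}{p}\sqrt{p+\beta d^2}\,,\qquad\beta\geq0\,,
\end{equation}
for which $\av{p^2h^2}=v(\rho+\beta Kv)$. The term $p$ under the root reproduces the third moment contained in $\Delta E^2$. The term $\beta d^2$ is needed for states that reduce $\Delta E$ by having a small fourth moment.

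From $\sqrt{p(p+\beta d^2)}\leq p+\beta d^2/2$ it follows that
\begin{equation}
\partial h=\frac{p+2\beta d^2}{p\sqrt{p+\beta d^2}}\geq\frac{1}{\sqrt p}+\frac{3\beta}{2}\,\frac{d^2}{p\sqrt{p+\beta d^2}}\,.
\end{equation}
With respect to the probability weight $d^2|\Psi|^2/v$, the variables $X=p$ and $Y=p+\beta d^2$ have means $\rho$ and $\rho+\beta Kv$. The function $X^{-1}Y^{-1/2}$ is convex for $X,Y>0$, since its logarithm is convex. Hence
\begin{equation}
\av{\partial h}\geq a+\frac{3\beta v}{2\rho\sqrt{\rho+\beta Kv}}\,.
\end{equation}
We replace $\beta$ by the parameter $y\in(0,1]$ defined through $\rho+\beta Kv=\rho/y^2$. Equation (\ref{rob}) then reads
\begin{equation}
\sqrt{v\rho}\;\Delta T\geq ay+\frac{3(1-y^2)}{2K\sqrt\rho}\geq ay+\frac{3(1-y^2)}{2K}\,.
\end{equation}
We choose $y=\min(1,Ka/3)$. For either value the last expression equals $a(1+y^2)/(2y)$. Since $a\geq1$ and $1+y\geq2y$, squaring gives
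\begin{equation}
\label{tside}
v\rho\,\Delta T^2\geq a^2+a^2\left(\frac{1-y^2}{2y}\right)^2\geq1+\frac{3v}{4}+\frac{9v^2}{64}+(1-y)^2 .
\end{equation}

It remains to bound the energy spread in terms of the same $y$. Put $\kappa=\min(K,3)$. The choice of $y$ implies
\begin{equation}
\kappa\geq\frac{3y}{a}\geq3y\left(1-\frac{3v}{8}\right)\geq3-3(1-y)-\frac{9v}{8}\,.
\end{equation}
The number $x=(\kappa-1)v/4$ therefore satisfies
\begin{equation}
0\leq x\leq\frac v2\,,\qquad x\geq\frac v2-\frac{3v(1-y)}{4}-\frac{9v^2}{32}\,.
\end{equation}
Because $\rho<1$ and $K\geq\kappa$, Eq.~(\ref{energy}) gives $\Delta E^2\geq v\rho(1+x)$, and so
\begin{equation}
\label{eside}
\frac{v\rho}{\Delta E^2}\leq1-x+x^2\leq1-\frac v2+\frac{3v(1-y)}{4}+\frac{17v^2}{32}\,.
\end{equation}
When Eq.~(\ref{eside}) is subtracted from Eq.~(\ref{tside}), the terms containing $y$ complete a square:
\begin{equation}
v\rho\left(\Delta T^2-\frac{1}{\Delta E^2}\right)\geq\frac{5v}{4}-\frac{17v^2}{32}+\left(1-y-\frac{3v}{8}\right)^2 .
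\end{equation}
Using $\rho<1$ and $v<1$ we conclude that
\begin{equation}
\Delta T^2-\frac{1}{\Delta E^2}>\frac54\left(1-\frac v2\right)>\frac{5}{4(1+v)}>\frac{5}{4(1+v)^2}\,.
\end{equation}

This proves Eq.~(\ref{goal}). By Sections II\,C and III\,B, the uncertainty relation (\ref{main}) holds for all states of the particle and the filter. In terms of the relative energy spread it reads
\begin{equation}
\label{mainr}
(\Delta T\,\Delta E)^2>1+\frac{5}{16}\,r^2,\qquad r\equiv\frac{\Delta E}{\bar E}\,.
\end{equation}

\section{States of Minimal Uncertainty}

We now construct states that reproduce both terms of Eq.~(\ref{mainr}). Let $\chi$ be a smooth even function with values in $[0,1]$, equal to one on $[-\frac18,\frac18]$ and to zero outside $[-\frac14,\frac14]$. For small $\epsilon>0$ we take
\begin{equation}
\label{optimal}
f(k)=g(k)\propto\chi(\epsilon\xi)\exp\left[-\frac{\xi^2}{2}-\frac{\epsilon}{2}G(\xi)\right],\qquad
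G(\xi)=\xi^3-\frac32\xi\,.
\end{equation}
In this section $\xi=k-1/(2\epsilon)$ and $\eta=l-1/(2\epsilon)$, while $z=\xi+\eta$ and $d=\xi-\eta$ as before. On the support of the state $p=1/\epsilon+z\geq1/(2\epsilon)$, so all the spreads are finite.

On the support we also have $|\epsilon G|\leq\xi^2/4+3/8$. Thus $|f|^2$ is bounded by a multiple of $e^{-3\xi^2/4}$, uniformly in $\epsilon$. This justifies Taylor expansion in $\epsilon$ under the integrals. It also shows that the region where $\chi\neq1$, including the terms with $\chi'$, contributes less than any power of $\epsilon$.

The normalized weight $e^{-\xi^2}/\sqrt\pi$ gives the averages
\begin{equation}
\av{\xi G}_0=0\,,\qquad\av{\xi^3G}_0=\av{G^2}_0=\frac34\,,\qquad\av{\xi^2G^2}_0=\frac{21}{8}\,.
\end{equation}
The even moments of $|f|^2$ are even in $\epsilon$ and the odd moments are odd. Expanding $e^{-\epsilon G}$ we find
\begin{align}
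\av{\xi}&=O(\epsilon^3)\,,&\av{\xi^2}&=\tfrac12+\tfrac98\epsilon^2+O(\epsilon^4)\,,\nonumber\\
\av{\xi^3}&=-\tfrac34\epsilon+O(\epsilon^3)\,,&\av{\xi^4}&=\tfrac34+O(\epsilon^2)\,.
\end{align}
To the corresponding orders, $\av{z^2}=\av{d^2}=1+\frac94\epsilon^2$, $\av{z^3}=\av{zd^2}=-\frac32\epsilon$, $\av{z^4}=3$ and $\av{z^2d^2}=1$.

The wave function is real, so $\av{\theta}=0$. Away from the cutoff, $2\partial\Psi=-d\,(1+\frac32\epsilon z)\Psi$. Equation (\ref{T}) then gives
\begin{align}
\Delta T^2&=\epsilon^2\left\langle d^2\left(\frac{1+\frac32\epsilon z}{1+\epsilon z}\right)^2\right\rangle+O(\epsilon^6)\nonumber\\
&=\epsilon^2\left\langle d^2\left(1+\epsilon z-\tfrac34\epsilon^2z^2\right)\right\rangle+O(\epsilon^6)
=\epsilon^2\left[1+O(\epsilon^4)\right].
\end{align}
The energy equals $1/(2\epsilon^2)+z/\epsilon+z^2/2$, so that
\begin{equation}
\Delta E^2=\frac{1}{\epsilon^2}\left[1+\left(\frac94-\frac32+\frac12\right)\epsilon^2+O(\epsilon^4)\right],\qquad
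\bar E=\frac{1+O(\epsilon^2)}{2\epsilon^2}\,.
\end{equation}
Hence $r^2=4\epsilon^2+O(\epsilon^4)$ and
\begin{equation}
\label{sharp}
(\Delta T\,\Delta E)^2=1+\frac54\epsilon^2+O(\epsilon^4)=1+\frac{5}{16}r^2+O(r^4)\,.
\end{equation}
Both constants in Eq.~(\ref{main}) are therefore optimal. Since $r$ depends continuously on $\epsilon$, Eq.~(\ref{sharp}) also gives the infimum of $(\Delta T\Delta E)^2$, over all states and filters, at every small value of $r$.

The example is not tied to a moving filter or to a vanishing time of flight. Opposite shifts of $k$ and $l$ do not change the propensity, so the filter can be brought to rest. Multiplication of $\Psi$ by $e^{i\tau(k^2-l^2)/2}$ preserves the product form and shifts $\theta$ by any prescribed $\tau$.

The cubic term in Eq.~(\ref{optimal}) is essential. Without it we have truncated Gaussians of equal width, for which $\Delta T^2\simeq\epsilon^2(1+3\epsilon^2)$ and $\Delta E^2\simeq\epsilon^{-2}(1+\epsilon^2/2)$. The coefficient of $r^2$ is then $7/8$. We may also compare with the Arthurs--Goodman bound. For a filter at rest, a formal evaluation of the commutator of the first-moment operators gives $\Delta T\Delta E\geq\av{k/p}$. For the present states this is $1+\epsilon^2/2+\cdots$, which corresponds to a coefficient $1/4$ and falls short of $5/16$.

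\section{Extensions}

\subsection{Regularized time of arrival}

Following Refs.~\cite{grt,kw}, suppose that outcomes with $|p|\leq p_c$ are discarded. Let $\Delta T_c$, $\Delta E_c$ and $\bar E_c$ refer to the normalized distribution of the accepted outcomes, and assume that they are finite. Choose $b>0$ and two thresholds with $k_1+l_1=p_c+2b$, such that
\begin{equation}
\alpha\equiv{\rm Prob}(k<k_1)+{\rm Prob}(l<l_1)<1\,.
\end{equation}
Let $\chi_1(k)$ rise linearly from zero at $k_1-b$ to one at $k_1$ and be constant elsewhere. Define $\chi_2(l)$ in the same way with $l_1$. Then $\Psi_*=\chi_1\chi_2\Psi$ is a product state that vanishes for $p\leq p_c$, and its squared norm $\mu$ lies between $1-\alpha$ and $1$. We have
\begin{equation}
(\hat T-\tau)\Psi_*=\chi_1\chi_2(\hat T-\tau)\Psi+\frac ip\,(\chi_1\chi_2'-\chi_1'\chi_2)\Psi\,.
\end{equation}
The last bracket is at most $1/b$ in modulus. It vanishes for $p\leq p_c$, and also when both $k>k_1$ and $l>l_1$. Taking for $\tau$ the mean accepted time, we obtain for the normalized state $\Psi_*/\sqrt\mu$
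\begin{equation}
\sqrt\mu\,\Delta T_*\leq\Delta T_c+\frac{\sqrt\alpha}{b\,p_c}\,,\qquad
\mu\,\Delta E_*^2\leq\Delta E_c^2\,,\qquad
\mu\,\bar E_*\leq\bar E_c\,.
\end{equation}
The last two inequalities follow from $|\Psi_*|\leq|\Psi|$ in the accepted region. Equation (\ref{main}) for this state now gives
\begin{equation}
\label{gated}
\Delta T_c>(1-\alpha)^{3/2}\left(\frac{1}{\Delta E_c^2}+\frac{5}{16\bar E_c^2}\right)^{1/2}-\frac{\sqrt\alpha}{b\,p_c}\,.
\end{equation}
The same steps apply to mixed states, with all squared norms averaged over the mixture.

For the Gaussian packets of Ref.~\cite{kw}, with mean momentum $k_0>0$, we may take $p_c=b=k_0/4$, $k_1=7k_0/8$ and $l_1=-k_0/8$. Then $\alpha\leq e^{-k_0^2\delta^2/128}+e^{-k_0^2\sigma^2/128}$. For fast particles the regularization thus changes the bound only by exponentially small terms, and both terms of Eq.~(\ref{main}) survive.

\subsection{Time spread and mean energy}

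For a broad energy distribution a bound in terms of $\bar E$ alone is more useful. Since $\bar E^{-2}$ is convex, it is again enough to treat a unidirectional state with finite $\Delta T$ and $\bar E$.

Put $u(k)=|f(k)|$ and $w(l)=|g(l)|$. Equation (\ref{im}) implies $|(\hat T-\tau)\Psi|\geq|u'w-uw'|/p$. Let $W(p)$ be smooth, vanish for large $p$, and satisfy $0\leq W\leq p^{-2}$ for $p>0$. We use
\begin{equation}
(u'w-uw')^2=(u'w+uw')^2-(u^2)'(w^2)'
\end{equation}
and integrate the last term by parts in $k$ and in $l$. This gives
\begin{equation}
\Delta T^2\geq\int dk\,dl\;W(p)\,(u'w+uw')^2-\av{W''}\,.
\end{equation}

The density of $p$ is the convolution $n=u^2*w^2$. As in the proof of Stam's inequality \cite{stam}, we average the two expressions for its derivative and obtain $n'=\int dl\,uw\,(u'w+uw')$, with $k=p-l$. Hence $n'^2\leq n\int dl\,(u'w+uw')^2$. We put $t=p+\gamma$ with $\gamma>0$ and take $W=t^{-2}\chi(p/R)$ for $p\geq0$, with the cutoff $\chi$ of Section V. The limit $R\to\infty$ gives
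\begin{equation}
\label{fisher}
\Delta T^2\geq\int dp\,\frac{n'^2}{n\,t^2}-6\av{t^{-4}}\,.
\end{equation}

Consider $\Phi=\sqrt{n/t}$ as a function of ${\cal E}=t^2/2$. It is normalized and continuous, and it vanishes for ${\cal E}\leq\gamma^2/2$. One integration by parts yields
\begin{equation}
4\int d{\cal E}\,\Phi'^2=\int dp\,\frac{n}{t^2}\left(\frac{n'}{n}-\frac1t\right)^2=\int dp\,\frac{n'^2}{n\,t^2}-5\av{t^{-4}}\,.
\end{equation}
Combining this with Eq.~(\ref{fisher}) and Hardy's inequality, $\int\Phi^2/(4{\cal E}^2)\leq\int\Phi'^2$, we find
\begin{equation}
\Delta T^2\geq\int d{\cal E}\left(4\Phi'^2-\frac{\Phi^2}{4{\cal E}^2}\right)\geq3\int d{\cal E}\,\Phi'^2 .
\end{equation}
It is proved in Ref.~\cite{bf} that every normalized $\Phi$ on the half line with $\Phi(0)=0$ satisfies $(\int\Phi'^2)(\int{\cal E}\Phi^2)^2\geq4\lambda_1^3/27$. Here $-\lambda_1=-2.338\ldots$ is the first zero of the Airy function. Letting $\gamma\to0$ we arrive at
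\begin{equation}
\label{mean}
\Delta T\,\bar E\geq\frac23\lambda_1^{3/2}=2.383\ldots\,,
\end{equation}
which is $\sqrt3$ times the bound for covariant time observables.

We do not claim that this constant is optimal. For $f(k)=g(k)=(k^7e^{-k}/7!)^{1/2}$ on $k>0$, elementary beta integrals give $\Delta T^2=\frac{49}{4}\av{(1/k-1/l)^2/p^2}=1/1872$ and $\bar E=136$. The best constant therefore lies between $2.38$ and $3.15$.

\subsection{Three dimensions and other dispersion laws}

For arrival at a plane in three dimensions, $\theta=q_1/p_1$ and $E=(p_1^2+{\bf p}_\perp^2)/2$. We integrate the three dimensional form of Eq.~(\ref{propmom}) over ${\bf q}_\perp$. By Plancherel's theorem the result is a mixture, labeled by ${\bf k}_\perp$ and ${\bf l}_\perp$, of the one dimensional propensities of the products $f(k_1,{\bf k}_\perp)g(l_1,{\bf l}_\perp)$. In each component the transverse motion adds a nonnegative constant to $E$. This leaves $\Delta E$ unchanged and can only increase $\bar E$. By Section II\,C, the relations (\ref{main}) and (\ref{mean}) hold without change.

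Finally, let $E=\omega(p)$ and $\theta=q/\omega'(p)$ in one dimension, where $\omega$ is twice continuously differentiable and $\omega'$ has only isolated zeros. The relativistic energy is an example. Assume that both spreads are finite. The function $1/\omega'^2$ is not integrable near any zero $p_0$ of $\omega'$, so the argument of Section III gives $f(p_0-l)g(l)=0$ for all $l$. The velocity then has a single sign on each rectangle $I_i\times J_j$.

For each component the map $(q,p)\to(\theta,E)$ is consequently one-to-one and preserves area, so it preserves the entropy $S=-\int dq\,dp\,\Pr\ln\Pr$. Lieb's theorem \cite{lieb} states that $S\geq\ln(2\pi e)$ for every propensity (\ref{prop}). On the other hand $S\leq\ln(2\pi e\,\Delta T\Delta E)$, because a Gaussian maximizes the entropy at fixed variances. Together with the relations (\ref{mix}) this proves $\Delta T\Delta E\geq1$ for all such dispersion laws, whatever the direction of motion.

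\section{Conclusions}

The time--energy relation that Kocha\'nski and W\'odkiewicz obtained for fast Gaussian packets has been replaced by an exact inequality, Eq.~(\ref{main}), valid for every state and every covariant phase space measurement. The product $\Delta T\Delta E$ always exceeds $\hbar$. It can approach this value only when $\Delta E/\bar E\to0$, and the smallest possible excess in that limit is $\frac{5}{32}\hbar(\Delta E/\bar E)^2$. This excess is achieved by packets and filters whose momentum distributions are slightly skewed towards low momenta.

The proof rests on two facts. A finite time spread separates the two directions of motion, and the independence of particle and filter relates the moments of the sum and of the difference of their momenta. Classical correlations between particle and filter do not affect the bound, so a violation of Eq.~(\ref{main}) would certify their entanglement.

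We have not determined the exact minimum of $\Delta T\Delta E$ at a finite value of $\Delta E/\bar E$, or the best constant in Eq.~(\ref{mean}). Motion in an external potential also remains to be treated.

\end{document}
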